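\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{digression}{Digression}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\PGL}{\mathrm{PGL}_2(\F_q)}
\newcommand{\PSL}{\mathrm{PSL}_2(\F_q)}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Route}{\mathsf{Route}}

\title{Unconditional Routing in Ramanujan Graphs:\\ Short Paths from a Half-Dimensional Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

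\begin{document}
\maketitle

\begin{abstract}
This paper concerns path finding in the Ramanujan graphs $X^{p,q}$ of Lubotzky, Phillips and Sarnak. Efficient algorithms for this task have been proposed since 2008, but their analyses rest on unproved statements about primes or sums of two squares. We give a randomised algorithm that joins any two of the $n$ vertices by a path of length $O(\log_p n)$, in expected time polynomial in $p$ and $\log n$. The length is optimal up to an absolute constant, and no hypothesis or factoring oracle is used. A random walk reduces the problem to a count of primes averaged over all targets, which is then bounded from below by the half-dimensional sieve. The algorithm also yields non-backtracking walks of every sufficiently large admissible length, and hence a rigorous preimage attack on the LPS hash function.
\end{abstract}

\section{Introduction}

Ramanujan graphs are the regular graphs with the best possible spectral expansion. The classical examples are the graphs $X^{p,q}$ of Lubotzky, Phillips and Sarnak \cite{LPS}, found independently by Margulis \cite{Margulis}, which we call \emph{LPS graphs}. They are $(p+1)$-regular Cayley graphs of $\PSL$ or $\PGL$, and they are very explicit. A vertex of an $n$-vertex LPS graph is a $2\times2$ matrix of $O(\log n)$ bits, and its neighbours are obtained by matrix multiplication.

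Expansion implies that any two vertices are joined by a path of length $O(\log_p n)$, but it does not say how to find one. The \emph{routing problem} asks for such a path in time polynomial in $\log n$, the size of the input. Questions of this kind for Cayley expanders go back to Lubotzky \cite{Lubotzky,Larsen}. For LPS graphs the problem gained further interest when its presumed hardness was made the basis of a hash function \cite{CGL}.

Petit, Lauter and Quisquater \cite{PLQ}, building on Tillich and Z\'emor \cite{TZ}, found an algorithm that works well in practice. Sardari \cite{Sardari} and Carvalho Pinto and Petit \cite{CP} later shortened its paths. None of these algorithms has been proved to be efficient. Each searches a sequence of integers determined by the target until it meets one that it can write as a sum of two squares. The analysis then assumes, as a heuristic or as an explicit conjecture, that this happens soon. To our knowledge, no algorithm running in time $(\log n)^{O(1)}$ has been proved to find paths in $X^{p,q}$, of any length.

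This paper solves the routing problem for LPS graphs unconditionally. The solution has three ingredients.

\begin{enumerate}
\item The first is the known reduction to \emph{rotations}. Many elements of the group are products of three elements from two cyclic subgroups. A path to an element of these subgroups is obtained from a solution of
\begin{equation}\label{eq:main}
a^2+b^2+4q^2\ell=p^h,\qquad \ell\equiv1\pmod 4\ \text{ prime},
\end{equation}
in which the \emph{slope} $b/a$ is prescribed modulo $q$.

\item The second is a worst-case to average-case reduction. We begin the path with a random walk that is long enough to reach every possible vertex with nearly uniform probability. The probability of success is then bounded below in terms of the total number of solutions of \eqref{eq:main}, over all slopes.

\item The third is a lower bound for that total. We prove it with Iwaniec's half-dimensional sieve and the Bombieri--Vinogradov theorem, for $p^h$ larger than a fixed power of $q$.
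\end{enumerate}

Our main theorem (Theorem~\ref{thm:main}) says that any two vertices of $X^{p,q}$ can be joined by a path of length at most $C\log_p n$, in expected time polynomial in $p$ and $\log n$, where $C$ is an absolute constant. The output is always correct, and only the running time is random. The constant $C$ is much larger than the one that the heuristics predict, and we do not compute it.

\paragraph{One slope against all slopes}
For a fixed slope, \eqref{eq:main} asks for prime values of a quadratic polynomial in two variables whose coefficients grow with $q$. We prove nothing about any individual slope. When the slope is free, the roles of the variables can be exchanged. We may let $\ell$ run over the primes and ask whether $p^h-4q^2\ell$ is a sum of two squares. The primes now satisfy no congruence condition modulo $q$, and a sieve can answer the question. The resulting bound leaves open that most slopes have no solution, provided that a fraction $(\log q)^{-O(1)}$ of them have many. The random walk makes this weak conclusion sufficient.

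\paragraph{Structure of the work}
Section~\ref{sec:prelim} collects the facts we use about LPS graphs and sieves. Section~\ref{sec:rot} introduces rotations and a procedure that lifts them to quaternions. Section~\ref{sec:count} bounds the average success probability of this procedure, by means of a Key Lemma whose full proof is in the appendix. We prove the main theorem in Section~\ref{sec:route}, and extend it to walks of prescribed length in Section~\ref{sec:length}. Applications and earlier work are discussed afterwards.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ and $q$ are distinct primes congruent to $1$ modulo $4$, with $q>2\sqrt p$. All constants, including those implied by $O$, $\ll$ and $\gg$, are absolute unless a dependence is indicated.

We call a computation \emph{efficient} if its expected running time is polynomial in $p$ and $\log q$. Three standard tasks are efficient on numbers of $O(\log q)$ bits: testing primality \cite{AKS}, extracting square roots modulo a prime, and writing a prime $\ell\equiv1\pmod4$ as a sum of two squares \cite{RabinShallit}.

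\subsection{Quaternions and LPS Graphs}

An integral quaternion $\alpha=a+b\qi+c\qj+d\qk$ has conjugate $\bar\alpha=a-b\qi-c\qj-d\qk$ and norm $\Nm\alpha=\alpha\bar\alpha=a^2+b^2+c^2+d^2$. We call $\alpha$ \emph{normal} if $a$ is odd and $b,c,d$ are even. Products of normal quaternions are normal. Let $S$ be the set of normal quaternions of norm $p$ with $a>0$. It has $p+1$ elements, and $s\mapsto\bar s$ is an involution of $S$ without fixed points.

Fix $\iota\in\F_q$ with $\iota^2=-1$. The map
\[
a+b\qi+c\qj+d\qk\ \longmapsto\
\begin{pmatrix} a+\iota b & c+\iota d\\ -c+\iota d & a-\iota b\end{pmatrix}
\]
is a ring homomorphism to the $2\times 2$ matrices over $\F_q$, and it sends the norm to the determinant. If $q\nmid\Nm\alpha$, we write $[\alpha]$ for the class of the image in $\PGL$. We regard $\PSL$ as the subgroup of classes with square determinant, and we put $n_0=|\PSL|=q(q^2-1)/2$.

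\begin{definition}
Let $\Gamma$ be the group generated by the $p+1$ distinct classes $[s]$, $s\in S$. The \emph{LPS graph} $X^{p,q}$ has vertex set $\Gamma$ and an edge between $g$ and $g[s]$ for all $g\in\Gamma$ and $s\in S$. We write $n=|\Gamma|$.
\end{definition}

A \emph{word} is a sequence $w=s_1\cdots s_t$ of elements of $S$. It has length $|w|=t$, value $[w]=[s_1]\cdots[s_t]$ and inverse $w^{-1}=\bar s_t\cdots\bar s_1$. It is \emph{reduced} if no letter is followed by its conjugate. Walks from $u$ to $v$ correspond to words of value $u^{-1}v$, and non-backtracking walks correspond to reduced words. Routing therefore amounts to finding a short word with a given value.

\begin{fact}[\cite{LPS}; see also \cite{Lubotzky,DSV}]\label{fact:lps}
\leavevmode
\begin{enumerate}
\item Every normal quaternion of norm $p^h$ has the form $\pm p^e s_1\cdots s_{h-2e}$, with $e\ge0$ and $s_1,\dots,s_{h-2e}\in S$.
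\item If $p$ is a square modulo $q$, then $\Gamma=\PSL$ and $X^{p,q}$ is not bipartite. Otherwise $\Gamma=\PGL$ and $X^{p,q}$ is bipartite, with the two cosets of $\PSL$ as its sides.
\item Every eigenvalue of $X^{p,q}$ other than $\pm(p+1)$ has absolute value at most $2\sqrt p$.
\end{enumerate}
\end{fact}

\begin{example}
For $p=5$ we have $S=\{1\pm2\qi,\ 1\pm2\qj,\ 1\pm2\qk\}$. Since $5$ is not a square modulo $13$, the graph $X^{5,13}$ is bipartite and $6$-regular, with $2184$ vertices.
\end{example}

We say that an integer $t$ is \emph{admissible} for $g\in\Gamma$ if the graph is not bipartite, or if it is bipartite and $t$ has the parity of the words of value $g$. Two standard consequences of Fact~\ref{fact:lps} will be needed.

\begin{lemma}\label{lem:factor}
Given a normal quaternion $\alpha$ of norm $p^h$, one can compute, in time polynomial in $p$ and $h$, a word $w$ with $[w]=[\alpha]$, $|w|\le h$ and $|w|\equiv h\pmod 2$.
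\end{lemma}

\begin{proof}
If $h=0$, then $\alpha=\pm1$ and we return the empty word. If $p$ divides $\alpha$, we continue with $\alpha/p$, which is normal of norm $p^{h-2}$. Otherwise Fact~\ref{fact:lps}(1) shows that $p$ divides $\alpha\bar s$ for some $s\in S$, which we find by trying all of them. Then $\alpha'=\alpha\bar s/p$ is normal of norm $p^{h-1}$, and $\alpha=\alpha's$. We append $s$ to a word for $\alpha'$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $L\ge6\log_p(2n)$ be admissible for $g\in\Gamma$. A uniformly random word of length $L$ has value $g$ with probability at least $1/(2n_0)$.
\end{lemma}

\begin{proof}
The probability is the $(1,g)$ entry of the $L$th power of the transition matrix, which is symmetric. Since the graph is connected and $L$ is admissible, the eigenvalues $\pm1$ contribute exactly $1/n_0$ to this entry. The other eigenvalues contribute at most $\lambda^L$ in absolute value, where $\lambda=2\sqrt p/(p+1)$. For $p\ge5$ we have $2p^{2/3}\le p+1$, that is, $\lambda\le p^{-1/6}$. Hence $\lambda^L\le1/(2n)\le1/(2n_0)$.
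\end{proof}

\subsection{Primes and Sieves}

The letters $\ell$ and $\rho$ denote primes. We write $\varphi$ for Euler's function and $\pi(X;d,a)$ for the number of primes up to $X$ that are congruent to $a$ modulo $d$. Mertens' theorem for progressions gives constants $b_1,b_3$ with
\begin{equation}\label{eq:mertens}
\sum_{\rho\le x,\ \rho\equiv a\ (4)}\frac1\rho=\frac12\log\log x+b_a+O\Big(\frac1{\log x}\Big)\qquad(a=1,3;\ x\ge2).
\end{equation}
We use three further classical results.

\begin{fact}[Bombieri--Vinogradov; see {\cite[Chapter 17]{IK}}]\label{fact:bv}
For every $\theta<1/2$ and $X\ge2$,
\[
\sum_{d\le X^\theta}\ \max_{\gcd(a,d)=1}\Big|\pi(X;d,a)-\frac{\li X}{\varphi(d)}\Big|\ \ll_\theta\ \frac{X}{(\log X)^3}.
\]
\end{fact}

Let $\mathcal D$ be the set of squarefree positive integers all of whose prime factors are congruent to $3$ modulo $4$. By \eqref{eq:mertens}, the density $1/\varphi(d)$ on $\mathcal D$ has sieve dimension $1/2$, and
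\begin{equation}\label{eq:V}
V(z):=\prod_{\rho<z,\ \rho\equiv3\ (4)}\Big(1-\frac1{\rho-1}\Big)\ \gg\ (\log z)^{-1/2}\qquad(z\ge2).
\end{equation}
We state the half-dimensional sieve for this density only.

\begin{fact}[Iwaniec \cite{Iwaniec76}; see also {\cite[Chapters 11 and 14]{FI}}]\label{fact:half}
Let $\mathcal A$ be a finite set of integers and $Y>0$. For $d\in\mathcal D$, write the number of multiples of $d$ in $\mathcal A$ as $Y/\varphi(d)+R_d$. Let $2\le z\le D\le z^2$ and $\tau=\log D/\log z$. Then the number of elements of $\mathcal A$ with no prime factor $\rho<z$, $\rho\equiv3\pmod4$, is at least
\[
Y\,V(z)\big(f(\tau)-\epsilon(D)\big)-\sum_{d\in\mathcal D,\ d\le D}|R_d|,
\qquad
f(\tau)=\Big(\frac{e^\gamma}{\pi\tau}\Big)^{1/2}\int_1^\tau\frac{dt}{\sqrt{t(t-1)}}.
\]
Here $\gamma$ is Euler's constant, and $\epsilon(D)$ is a function of $D$ alone that tends to $0$ as $D\to\infty$.
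\end{fact}

For $1\le\tau\le2$, replacing $\tau$ by $2$ in the first factor and $\sqrt t$ by $\sqrt2$ in the integrand gives
\begin{equation}\label{eq:f}
f(\tau)\ \ge\ (e^\gamma/\pi)^{1/2}\sqrt{\tau-1}\ \ge\ \tfrac12\sqrt{\tau-1}.
\end{equation}

\begin{fact}[Brun's upper bound; see {\cite[Chapter 2]{HR}}]\label{fact:brun}
Let $a_1,a_2,e_1,e_2$ be integers with $E=|a_1a_2(a_1e_2-a_2e_1)|\ne0$, and let $H\ge2$. The number of integers $0\le t\le H$ for which $a_1t+e_1$ and $a_2t+e_2$ are both prime is
\[
\ll\ \Big(\frac{E}{\varphi(E)}\Big)^2\frac{H}{(\log H)^2}.
\]
\end{fact}

\section{Rotations and Their Lifts}\label{sec:rot}

By Lemma~\ref{lem:factor}, to reach $g\in\Gamma$ it is enough to find a normal quaternion $\alpha$ with $[\alpha]=g$ whose norm is a small power of $p$. We call such an $\alpha$ a \emph{lift} of $g$. Following \cite{PLQ,Sardari}, we look for lifts of special elements first.

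\begin{definition}
A \emph{slope} is an element of $R=\{r\in\F_q: r\ne0,\ 1+r^2\ne0\}$. The \emph{rotations} of slope $r$ are $x(r)=[1+r\qi]$ and $y(r)=[1+r\qj]$. We define $\Phi:R^3\to\PGL$ by
\[
\Phi(r_1,r_2,r_3)=x(r_1)\,y(r_2)\,x(r_3).
\]
\end{definition}

The map $\Phi$ is the analogue over $\F_q$ of the parametrisation by Euler angles. It is not onto, but it is easy to invert.

\begin{lemma}\label{lem:euler}
Every $g\in\PGL$ has at most two preimages under $\Phi$, and they can be listed efficiently.
\end{lemma}

\begin{proof}
For $r\in R$ put $u(r)=(1+\iota r)/(1-\iota r)$. This is defined and nonzero, because $(1+\iota r)(1-\iota r)=1+r^2$. It determines $r$, since $\iota r=(u-1)/(u+1)$. The rotation $x(r)$ is the class of $\operatorname{diag}(u(r),1)$. With $u_1=u(r_1)$ and $u_3=u(r_3)$, the element $\Phi(r_1,r_2,r_3)$ is therefore the class of
\[
\begin{pmatrix}u_1&0\\0&1\end{pmatrix}
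\begin{pmatrix}1&r_2\\-r_2&1\end{pmatrix}
\begin{pmatrix}u_3&0\\0&1\end{pmatrix}
=
\begin{pmatrix}u_1u_3&u_1r_2\\-r_2u_3&1\end{pmatrix}.
\]
So $g$ has no preimage unless all its entries are nonzero. In that case scale $g$ so that $g_{22}=1$. A preimage must satisfy
\[
r_2^2=-g_{12}g_{21}/g_{11},\qquad u_1=g_{12}/r_2,\qquad u_3=-g_{21}/r_2.
\]
We compute the square roots, if they exist, and keep those that lead to a triple in $R^3$.
\end{proof}

In the rest of this section $N=p^h$ is a power of $p$ with $N\ge q^4$ and $\log N=O(\log q)$. Put $M=\lceil\sqrt N/q^2\rceil$.

\begin{definition}
A \emph{candidate} for $r\in\F_q$ is a pair of integers $(a,b)$ such that
\[
-q^2M\le a,b<q^2M,\qquad b\equiv ra\pmod q,\qquad a^2+b^2\equiv N\pmod{q^2}.
\]
It is \emph{good} if $a$ is odd, $b$ is even, and $\ell=(N-a^2-b^2)/(4q^2)$ is a prime congruent to $1$ modulo $4$.
\end{definition}

\begin{lemma}\label{lem:cand}
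Every $r\in\F_q$ has at most $32N/q^3$ candidates, and all of them satisfy $q\nmid a$. One can efficiently decide whether $r$ has a candidate and, if so, draw one uniformly at random.
\end{lemma}

\begin{proof}
Modulo $q$ the congruences say that $a^2(1+r^2)\equiv N$ and $b\equiv ra$. Since $q\nmid N$, they have either no solution or exactly two, and $q\nmid a$ in each. Let $(a_0,b_0)$ be integers representing a solution. The pair $(a_0+q\xi,\ b_0+q\zeta)$ satisfies the congruence modulo $q^2$ exactly when
\[
2a_0\xi+2b_0\zeta\equiv(N-a_0^2-b_0^2)/q\pmod q.
\]
Each value of $\zeta$ modulo $q$ determines one value of $\xi$. Thus the candidates, if there are any, fill $2q$ residue classes modulo $q^2$, each with $(2M)^2$ points in the box. As $M\le2\sqrt N/q^2$, their number is $8qM^2\le32N/q^3$. To draw one, choose uniformly the solution $(a_0,b_0)$, the residue $\zeta$, and a point of the resulting class.
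\end{proof}

\begin{definition}
For a slope $r$, the procedure $\Lift(r)$ draws a uniformly random candidate $(a,b)$ for $r$. It fails if there is no candidate or if the one drawn is not good. Otherwise it writes $\ell=c^2+d^2$ and returns
\[
\alpha=a+b\qi+2qc\,\qj+2qd\,\qk,\qquad
\beta=a+2qc\,\qi+b\qj+2qd\,\qk.
\]
We denote by $\sigma(r)$ the probability that $\Lift(r)$ succeeds.
\end{definition}

\begin{proposition}\label{prop:lift}
The procedure $\Lift(r)$ is efficient. When it succeeds, $\alpha$ and $\beta$ are normal quaternions of norm $N$ with $[\alpha]=x(r)$ and $[\beta]=y(r)$.
\end{proposition}

\begin{proof}
Efficiency follows from Lemma~\ref{lem:cand}. Both quaternions are normal and have norm $a^2+b^2+4q^2\ell=N$. Modulo $q$ they equal $a(1+r\qi)$ and $a(1+r\qj)$ respectively, and $q\nmid a$.
\end{proof}

\begin{example}
Take $p=5$, $q=13$ and $r=9$. The norm $N=5^6$ is below the range considered here, but it shows the mechanism. We have $62\equiv9\cdot17\pmod{13}$ and
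\[
5^6=17^2+62^2+4\cdot13^2\cdot17,\qquad 17=1^2+4^2.
\]
So $17+62\qi+26\qj+104\qk$ is a lift of $x(9)$, and Lemma~\ref{lem:factor} turns it into a walk of length $6$ in $X^{5,13}$.
\end{example}

\section{Counting Good Candidates}\label{sec:count}

We now bound $\sigma(r)$ from below on average over $r$. All the number theory that this requires is contained in the following lemma.

\begin{lemma}[Key Lemma]\label{lem:key}
There are an integer $A\ge4$ and a constant $c_0>0$ with the following property. If $N=p^h\ge q^A$, then at least
\[
c_0\,\frac{N}{q^2(\log N)^{3/2}}
\]
primes $\ell\equiv1\pmod4$ are such that $N-4q^2\ell$ is a sum of two squares.
\end{lemma}

\begin{proof}[Proof sketch]
Fix a small $\eta>0$. If $A$ is large, then $\ell$ runs up to almost $N$, and the numbers $N-4q^2\ell$ are well distributed to moduli almost as large as $\sqrt N$. The half-dimensional sieve can then remove all prime factors $\rho\equiv3\pmod4$ below $N^{1/2-\eta}$. A surviving number is congruent to $1$ modulo $4$, so it has either no such factor or exactly two large ones. In units of $N/(q^2(\log N)^{3/2})$, the survivors number $\gg\eta^{1/2}$, whereas those with two large factors number $\ll\eta^{3/2}$. For small $\eta$ the first quantity dominates. The complete proof is in Appendix~\ref{app:key}.
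\end{proof}

\begin{digression}[The Hardy--Littlewood problem]
Linnik \cite{Linnik} proved that every large integer $N$ is the sum of a prime and two squares, after Hooley \cite{Hooley} had done so under the generalised Riemann hypothesis. The Key Lemma is a variant in which the prime has a coefficient as large as a small power of $N$. That coefficient shortens the range of the prime, and so lowers the level of distribution below $\sqrt N$ by a power of $N$. The sieve argument, which is Iwaniec's \cite{Iwaniec72}, tolerates a small loss of this kind. The price is that $A$ is large, and this is the reason why our paths are longer than the heuristic ones.
\end{digression}

From now on $h$ is the least even integer with $p^h\ge q^A$, and $N=p^h$. Since $p<q^2$, we have
\begin{equation}\label{eq:N}
q^A\le N<q^{A+4},\qquad h<A\log_pq+2.
\end{equation}

\begin{proposition}\label{prop:avg}
There are constants $c_1>0$ and $q_0$ such that, for $q\ge q_0$,
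\[
\sum_{r\in R}\sigma(r)\ \ge\ \frac{c_1\,q}{(\log q)^{3/2}}.
\]
\end{proposition}

\begin{proof}
For each prime $\ell$ counted by the Key Lemma choose integers $a,b$ with $a^2+b^2=N-4q^2\ell$. This number is odd, so we may take $a$ odd and $b$ even. Different primes give different pairs. Every pair satisfies $|a|,|b|<\sqrt N\le q^2M$ and $a^2+b^2\equiv N\pmod{q^2}$.

If $q\mid b$, then $(a,b)$ is a candidate for $0$. If $q\mid a$, then $(b,a)$ is a candidate for $0$. By Lemma~\ref{lem:cand}, at most $64N/q^3$ pairs are of these two kinds. For any other pair, $r=b/a\in\F_q$ is nonzero and $1+r^2=N/a^2\ne0$. So $r$ is a slope and $(a,b)$ is a good candidate for it. Using Lemma~\ref{lem:cand} again,
\[
\sum_{r\in R}\sigma(r)\ \ge\ \frac{q^3}{32N}\Big(\frac{c_0N}{q^2(\log N)^{3/2}}-\frac{64N}{q^3}\Big)
=\frac{c_0\,q}{32(\log N)^{3/2}}-2.
\]
The claim follows because $\log N<(A+4)\log q$.
\end{proof}

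\section{The Routing Algorithm}\label{sec:route}

Proposition~\ref{prop:avg} gives no information about any particular slope. The algorithm compensates by moving the target at random before it decomposes it.

\begin{definition}
Let $g\in\Gamma$, and let $L\ge6\log_p(2n)$ be admissible for $g$. One \emph{round} of $\Route(g,L)$ consists of the following steps.
\begin{enumerate}
\item Choose a word $w$ of length $L$ uniformly at random, and put $g'=[w]^{-1}g$.
\item List the preimages of $g'$ under $\Phi$. If there is none, fail. Otherwise choose one of them, $(r_1,r_2,r_3)$, uniformly at random.
\item Run $\Lift(r_1)$, $\Lift(r_2)$ and $\Lift(r_3)$ independently, and fail if any of them fails. Let $(\alpha_t,\beta_t)$ be the result of $\Lift(r_t)$.
\item Apply Lemma~\ref{lem:factor} to $\alpha_1\beta_2\alpha_3$ to get a word $w'$, and output $ww'$.
\end{enumerate}
The algorithm repeats independent rounds until one of them produces an output.
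\end{definition}

\begin{lemma}\label{lem:round}
Any output of $\Route(g,L)$ has value $g$, length at most $L+3h$, and length congruent to $L$ modulo $2$. For $q\ge q_0$, each round succeeds with probability $\gg(\log q)^{-9/2}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lift}, the quaternion $\alpha_1\beta_2\alpha_3$ is normal, has norm $p^{3h}$, and has class $\Phi(r_1,r_2,r_3)=g'$. Since $h$ is even, the first claim follows from Lemma~\ref{lem:factor}.

For the second claim, fix a triple $(r_1,r_2,r_3)\in R^3$ with $\sigma(r_1)\sigma(r_2)\sigma(r_3)>0$, and let $g^*=\Phi(r_1,r_2,r_3)$. Then $g^*$ is the class of a quaternion of norm $p^{3h}$, which is a square, so $g^*\in\PSL$. Consequently $g(g^*)^{-1}$ belongs to $\Gamma$ and lies in the same coset of $\PSL$ as $g$, and $L$ is admissible for it.

By Lemma~\ref{lem:mix}, step~1 produces $g'=g^*$ with probability at least $1/(2n_0)$. By Lemma~\ref{lem:euler}, step~2 then selects our triple with probability at least $1/2$. Step~3 then succeeds with probability $\sigma(r_1)\sigma(r_2)\sigma(r_3)$. The events for different triples are disjoint, so the round succeeds with probability at least
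\[
\frac1{4n_0}\sum_{(r_1,r_2,r_3)\in R^3}\sigma(r_1)\sigma(r_2)\sigma(r_3)
=\frac1{4n_0}\Big(\sum_{r\in R}\sigma(r)\Big)^3
\ \ge\ \frac{c_1^3}{2(\log q)^{9/2}}.
\]
The last step uses Proposition~\ref{prop:avg} and $n_0\le q^3/2$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Routing]\label{thm:main}
There are an absolute constant $C$ and a randomised algorithm which, given $p$, $q$ and two vertices $u,v$ of $X^{p,q}$, returns a walk from $u$ to $v$ of length at most $C\log_pn$. Its expected running time is polynomial in $p$ and $\log n$. If the graph is not bipartite, the parity of the length can be prescribed.
\end{theorem}

\begin{proof}
Let $g=u^{-1}v$. Let $L$ be the least integer $L\ge6\log_p(2n)$ that is admissible for $g$ and has the prescribed parity, if there is one.

There are only finitely many graphs with $q<q_0$, because $p<q^2$. For these we search through all words of length $L$. One of them has value $g$, by Lemma~\ref{lem:mix}.

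For $q\ge q_0$ we run $\Route(g,L)$. Each round is efficient, by Lemmas~\ref{lem:factor} and~\ref{lem:euler} and Proposition~\ref{prop:lift}. The rounds are independent, and by Lemma~\ref{lem:round} their expected number is $O((\log q)^{9/2})$. By Wald's identity the whole algorithm is efficient.

It remains to bound the length. We have $n\ge q^2>p$, so $\log_pn>1$ and $\log_pq\le\frac12\log_pn$. Hence $L\le6\log_p(2n)+2\le14\log_pn$, and \eqref{eq:N} gives $h\le(A/2+2)\log_pn$. So $L+3h\le(2A+20)\log_pn$.
\end{proof}

Deleting the cycles of the walk gives a path. The bound on the length is optimal up to the value of $C$: a ball of radius $t$ has at most $\frac32p^t$ vertices, so most pairs of vertices are at distance at least $\log_pn-O(1)$.

\section{Walks of Prescribed Length}\label{sec:length}

In cryptographic formulations of the problem, the walk must be non-backtracking and its length is often part of the input \cite{CGL,Costache}. The algorithm of \cite{PLQ} does not control the exact length, as noted in \cite{Costache}. This version reduces to Theorem~\ref{thm:main}. Put $K=\lfloor C\log_pn\rfloor$.

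\begin{theorem}\label{thm:length}
Let $g\in\Gamma$, and let $t\ge3K+2$ be admissible for $g$. One can find a reduced word of value $g$ and length exactly $t$, in expected time polynomial in $p$, $\log n$ and $t$. Its first letter can be required to avoid any two given elements of $S$.
\end{theorem}

\begin{proof}
Cancelling a pair $s\bar s$ changes neither the value of a word nor the parity of its length. So Theorem~\ref{thm:main} gives a reduced word $w$ with $[w]=g$, $|w|\le K$ and $|w|\equiv t\pmod2$.

Next we construct a closed walk. Take any reduced word $w_1$ of length $K+1$. By Theorem~\ref{thm:main}, find a word $w_2$ with the same value, the same parity and length at most $K$. The word $w_1w_2^{-1}$ has value $1$ and even length at most $2K$. It does not cancel to the empty word, since $w_1$ is reduced and longer than $w_2$. Reducing it freely and then cyclically, we obtain a nonempty reduced word $\kappa$ of value $1$ and even length at most $2K$.

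Now $t-|w|-|\kappa|=2j$ for an integer $j\ge1$. For every word $v=s_1\cdots s_j$, the word $v\,\kappa\,v^{-1}w$ has value $g$ and length $t$. It meets our requirements provided that:
\begin{itemize}
\item $s_1$ differs from the two given letters, and from the first letter of $w$ if $w$ is nonempty;
\item $s_{i+1}\ne\bar s_i$ for $1\le i<j$;
\item $s_j$ differs from the last letter of $\kappa$ and from the conjugate of the first letter of $\kappa$.
\end{itemize}
Choose the letters from left to right. At each position at most five letters are excluded, and $|S|\ge6$.
\end{proof}

\section{Further Developments}

We record two applications and then state what the method does not achieve.

\paragraph{The LPS hash function}
The hash function of Charles, Goren and Lauter \cite{CGL} reads a message of $t$ digits in base $p$ as a non-backtracking walk of length $t$, and returns its endpoint. The walk starts at a fixed vertex, and its first step avoids one fixed edge. Messages correspond bijectively to such walks. The function has been regarded as broken since \cite{TZ,PLQ}, and Theorem~\ref{thm:length} gives an attack with a proof.

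\begin{corollary}
For every vertex and every admissible length $t\ge3K+2$, two distinct messages of length $t$ that hash to this vertex can be found in expected time polynomial in $p$, $\log n$ and $t$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:length}, avoiding the forbidden first letter. Then apply it again, avoiding also the first letter of the word just found.
\end{proof}

\paragraph{Routing many packets}
Suppose that every vertex $u$ sends one packet to $\psi(u)$, for a permutation $\psi$ of the vertices. Following Valiant \cite{Valiant}, send each packet through a uniformly random intermediate vertex, and use Theorem~\ref{thm:main} for both legs. No routing tables are needed.

\begin{corollary}
For every $\psi$, each directed edge is traversed at most $2K$ times in expectation.
\end{corollary}

\begin{proof}
The algorithm depends on its endpoints only through $u^{-1}v$, which is uniform on each leg. So the word used on a first leg has a distribution that does not depend on the source. Fix a word, a position in it, and a directed edge. At most one source makes the step at that position traverse the edge. Summing over the sources, the first legs contribute at most the expected length of the word, which is at most $K$. The same argument applies to the second legs, with destinations in place of sources.
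\end{proof}

\paragraph{Limits of the method}
Our algorithm needs randomness, because it must locate primes whose abundance is known only on average. It also does not match the conjectural path lengths. A counting heuristic suggests that a typical rotation has a lift of norm $q^{3+o(1)}$, whereas we use norm $q^A$. At the smaller size the prime in \eqref{eq:main} would be about $N^{1/3}$, far outside the range of the Key Lemma. We do not know a deterministic unconditional algorithm, nor an unconditional one that attains the heuristic constants.

\section{Related Work}

Tillich and Z\'emor \cite{TZ} found short cycles in $X^{p,q}$ by lifting the identity to a quaternion. Petit, Lauter and Quisquater \cite{PLQ} extended this to arbitrary targets by decomposing them into diagonal matrices. The procedure $\Lift$, including the search for a prime $\ell$, is in substance theirs.

Sardari \cite{Sardari} gave a deterministic algorithm whose paths have length $(3+o(1))\log_pn$ for most pairs of vertices. It assumes polynomial-time factoring and a conjecture on sums of two squares. He decomposes targets into rotations, and he uses expansion to move a target into a set of convenient vertices. Our first two steps follow this plan. The difference is that we also use the walk to reach the slopes at which lifting succeeds, which removes the need for a conjecture about each slope. Carvalho Pinto and Petit \cite{CP} reduced the heuristic constant to $7/3$. Algorithms that use only expansion, such as those analysed in \cite{AGJL}, are unconditional but take time polynomial in $n$.

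Several neighbouring problems have a similar structure. Larsen \cite{Larsen} routes in $\mathrm{SL}_2(\F_q)$ with its standard generators in randomised polynomial time, with paths of length $O(\log q\log\log q)$. Those graphs are different from ours, and his method uses continued fractions. Ross and Selinger \cite{RS} and Parzanchevski and Sarnak \cite{PS} treat the archimedean analogue, the approximation of unitary matrices by quantum gates, with a heuristic analysis. For supersingular isogeny graphs, Kohel, Lauter, Petit and Tignol \cite{KLPT} solved the corresponding quaternion problem heuristically. Wesolowski \cite{Wesolowski} gave a rigorous solution under the generalised Riemann hypothesis, in which randomisation also plays a central role.

On the analytic side, the proof of the Key Lemma follows Iwaniec's treatment of shifted primes represented by a binary quadratic form \cite{Iwaniec72,Iwaniec76}. Huxley and Iwaniec \cite{HI} exploited the same tolerance in the level of distribution to find such primes in short intervals. Assing, Blomer and Li \cite{ABL} prove asymptotic formulas for related sums, uniformly in the shift, by much deeper methods. We need only a lower bound, and we do not use their results.

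\section{Conclusion}

We have shown that paths of optimal order in the LPS Ramanujan graphs can be found in expected polynomial time, with no unproved assumption. The proof replaces a conjecture about primes for each target by a theorem about all targets together, and lets the expansion of the graph transfer the second to the first. The main questions left open are whether the randomness can be removed and how small the constant in the path length can provably be made.

\appendix
\section{Appendix: Proof of the Key Lemma}\label{app:key}

Let $0<\eta\le1/20$ be a parameter, to be fixed at the end. Implied constants and the constants $c_2,c_3$ below do not depend on $\eta$ unless this is indicated. The phrase ``for large $N$'' means for all $N$ above a bound that depends only on $\eta$. Put
\[
B=4q^2,\qquad X=\frac N{2B},\qquad z=N^{1/2-\eta},\qquad D=N^{1/2-\eta/2},
\]
and assume that
\begin{equation}\label{eq:small}
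B\le N^{\eta/2}.
\end{equation}
Then $\frac12N^{1-\eta/2}\le X\le N$. We sieve the set
\[
\mathcal A=\{N-B\ell:\ \ell\le X\text{ prime},\ \ell\equiv1\ (\mathrm{mod}\ 4)\}.
\]
Its elements lie in $[N/2,N)$ and are congruent to $1$ modulo $4$. The only prime factors of $NB$ are $2$, $p$ and $q$, and $\gcd(N,B)=1$. Call an element of $\mathcal A$ a \emph{survivor} if it has no prime factor $\rho<z$ with $\rho\equiv3\pmod4$.

\subsection{There Are Many Survivors}

\begin{lemma}\label{lem:lower}
For large $N$, there are at least $c_2\,\eta^{1/2}X/(\log N)^{3/2}$ survivors, where $c_2>0$.
\end{lemma}

\begin{proof}
Let $d\in\mathcal D$. Since $p\equiv q\equiv1\pmod4$, the number $d$ is coprime to $NB$. The conditions $\ell\equiv1\pmod4$ and $d\mid N-B\ell$ therefore define a single invertible residue class $a_d$ modulo $4d$. So $\mathcal A$ contains $\pi(X;4d,a_d)$ multiples of $d$. We apply Fact~\ref{fact:half} with
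\[
Y=\tfrac12\li X,\qquad R_d=\pi(X;4d,a_d)-\frac{\li X}{\varphi(4d)},
\]
which is legitimate because $\varphi(4d)=2\varphi(d)$.

To bound the remainders, take $\theta=1/2-\eta/8$. For large $N$,
\[
X^\theta\ \ge\ \tfrac12N^{(1-\eta/2)(1/2-\eta/8)}\ \ge\ \tfrac12N^{1/2-3\eta/8}\ \ge\ 4D.
\]
Fact~\ref{fact:bv} now gives
\[
\sum_{d\in\mathcal D,\ d\le D}|R_d|\ \ll_\eta\ \frac X{(\log N)^3}.
\]

For the main term, note that
\[
\tau=\frac{\log D}{\log z}=\frac{1-\eta}{1-2\eta}\in[1+\eta,\,2].
\]
By \eqref{eq:f}, we have $f(\tau)-\epsilon(D)\ge\frac14\eta^{1/2}$ for large $N$. Moreover $Y\gg X/\log N$, and $V(z)\gg(\log N)^{-1/2}$ by \eqref{eq:V}. The main term is therefore $\gg\eta^{1/2}X/(\log N)^{3/2}$. For large $N$ the sum of the remainders is less than half of it.
\end{proof}

\subsection{Few Survivors Are Not Sums of Two Squares}

\begin{lemma}\label{lem:upper}
For large $N$, at most $c_3\,\eta^{3/2}X/(\log N)^{3/2}$ survivors are not sums of two squares.
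\end{lemma}

\begin{proof}
A survivor is congruent to $1$ modulo $4$. Counted with multiplicity, it therefore has an even number of prime factors congruent to $3$ modulo $4$. Each of them is at least $z$, and $z^4>N$, so their number is $0$ or $2$. If it is $0$, the survivor is a sum of two squares. It remains to count the survivors of the form
\[
N-B\ell=m\rho_1\rho_2,\qquad z\le\rho_1\le\rho_2,\qquad\rho_1\equiv\rho_2\equiv3\pmod4,
\]
where every prime factor of $m$ is congruent to $1$ modulo $4$. In such a representation $\rho_1\le\sqrt N$ and $m\le N/z^2=N^{2\eta}$.

Fix $m$ and $\rho_1$ in these ranges, and put $k=m\rho_1$. A common factor of $k$ and $B$ would divide $N$, so we may assume $\gcd(k,B)=1$. Let $\ell_0\in[0,k)$ be the solution of $B\ell_0\equiv N\pmod k$, and put $e_0=(N-B\ell_0)/k$. Then every survivor with these values of $m$ and $\rho_1$ satisfies
\[
\ell=kt+\ell_0,\qquad\rho_2=-Bt+e_0
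\]
for an integer $t$ with $0\le t\le H:=X/k$.

We apply Fact~\ref{fact:brun} to these two linear forms. Their determinant is $ke_0+B\ell_0=N$, so $E=kBN$. Every prime factor of $E$ divides $m$ or is one of $\rho_1,2,p,q$. Hence
\[
\frac E{\varphi(E)}\ \le\ \frac m{\varphi(m)}\cdot\frac32\cdot2\cdot\Big(\frac54\Big)^2\ \le\ \frac{5m}{\varphi(m)}.
\]
Since $k\le N^{1/2+2\eta}$ and $\eta\le1/20$, we also have $H\ge\frac12N^{1/2-5\eta/2}\ge N^{1/3}$ for large $N$. The number of possible values of $t$ is thus
\[
\ll\ \Big(\frac m{\varphi(m)}\Big)^2\frac X{m\rho_1(\log N)^2}.
\]

We now sum over $\rho_1$ and $m$. By \eqref{eq:mertens}, for large $N$,
\[
\sum_{\substack{z\le\rho_1\le\sqrt N\\ \rho_1\equiv3\ (4)}}\frac1{\rho_1}
=\frac12\log\frac1{1-2\eta}+O\Big(\frac1{\log N}\Big)\ \le\ 2\eta.
\]
The function $m\mapsto m/\varphi(m)^2$ is multiplicative, and the sum of its values at $\rho,\rho^2,\rho^3,\dots$ is $\rho^2/(\rho-1)^3=1/\rho+O(1/\rho^2)$. Using \eqref{eq:mertens} once more, for large $N$,
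\[
\sum_m\frac m{\varphi(m)^2}\ \le\prod_{\substack{\rho\le N^{2\eta}\\ \rho\equiv1\ (4)}}\Big(1+\frac{\rho^2}{(\rho-1)^3}\Big)\ \ll\ \big(\log N^{2\eta}\big)^{1/2}\ \ll\ (\eta\log N)^{1/2}.
\]
The total is therefore
\[
\ll\ \frac X{(\log N)^2}\cdot\eta\cdot(\eta\log N)^{1/2}=\frac{\eta^{3/2}X}{(\log N)^{3/2}}.\qedhere
\]
\end{proof}

\subsection{Choice of the Constants}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The constants $c_2$ and $c_3$ do not depend on $\eta$, so we may fix
\[
\eta=\min\Big\{\frac1{20},\ \frac{c_2}{2c_3}\Big\}.
\]
Let $N_0$ be such that Lemmas~\ref{lem:lower} and~\ref{lem:upper} hold for this $\eta$ whenever $N\ge N_0$ and \eqref{eq:small} is satisfied. Choose an integer $A\ge6/\eta$ with $5^A\ge N_0$.

Suppose that $N=p^h\ge q^A$. Then $N\ge N_0$, and $B=4q^2\le q^3\le N^{\eta/2}$, so both lemmas apply. The number of elements of $\mathcal A$ that are sums of two squares is at least
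\[
\big(c_2\eta^{1/2}-c_3\eta^{3/2}\big)\frac X{(\log N)^{3/2}}
\ \ge\ \frac{c_2\eta^{1/2}}{16}\cdot\frac N{q^2(\log N)^{3/2}}.
\]
Each of them comes from a different prime $\ell\equiv1\pmod4$. This proves the lemma with $c_0=c_2\eta^{1/2}/16$.
\end{proof}

\end{document}
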